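\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Closed $5$-braids and the HOMFLY polynomial]{Closed $5$-braids and the HOMFLY polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Only finitely many closed $3$-braids have a given HOMFLY polynomial. We construct infinitely many knots, all closures of $5$-braids, which have the same HOMFLY polynomial. Thus the polynomial and the braid index together neither bound the genus of a knot nor determine the knot up to finitely many possibilities. The examples come from braids in which opposite twists on two pairs of parallel strands cancel in both the Jones and the Alexander polynomial.
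\end{abstract}

\maketitle

\section{Context and results}
Statements and background occupy this section, and their proofs are in Section 2. Section 3 enlarges the family of examples and says what we leave open.

\subsection{Knots of bounded braid index}

We normalize the HOMFLY polynomial $P_L(v,z)$ of an oriented link $L$ by
\[ v^{-1}P_{L_+}-vP_{L_-}=zP_{L_0},\qquad P_{\rm unknot}=1, \]
and write $g(K)$ for the Seifert genus of a knot $K$.

Kanenobu \cite{Kan} found infinitely many knots with the same HOMFLY polynomial, and his construction has been generalized since, recently by Matsushima \cite{Mat}. The infinite families that we know of come from adding full twists to pairs of \emph{oppositely} oriented strands. Seifert's algorithm shows that the genus stays bounded under such twisting. By a theorem of Birman and Menasco (see \cite{Ito1}) there are only finitely many knots of given genus and braid index, so the braid index is unbounded in all such families.

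This leaves the question of whether the polynomial determines a knot up to finitely many possibilities once the braid index is bounded. Equivalently, do the polynomial and the braid index bound the genus? Distinct closed $3$-braids can have the same polynomial \cite{Bir}, but for them the answer is yes.

\begin{theorem}[Stoimenow \cite{Sto}]
The genus of a knot of braid index at most $3$ is determined by its HOMFLY polynomial. In particular, only finitely many such knots have any given polynomial.
\end{theorem}

In the other direction, Ito \cite{Ito2} has constructed infinite families whose polynomials agree up to any prescribed degree in $z$. We show that five strands are enough for the polynomials to agree exactly.

\begin{definition}\label{defn}
In the braid group $B_5$, with words read from left to right, put
\[ \lambda=\sigma_2\sigma_3^2\sigma_2,\qquad \alpha=\sigma_4\sigma_3^2\sigma_4,\qquad \kappa=\sigma_2\sigma_1\sigma_3\sigma_2,\qquad
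\tau=\lambda^{-1}\sigma_1\lambda,\qquad \beta=\alpha\kappa^2\alpha^{-1}. \]
We write $J(p,q)$ for the closure of
\[ \sigma_1^p\,\sigma_3^q\,\tau\,\sigma_4\,\tau\,\kappa\,\beta . \]
\end{definition}

Think of strands $1,2$ as one band and of strands $3,4$ as a second band. In $\kappa$ the two bands cross, in $\lambda$ strand $2$ encircles the second band, and in $\alpha$ strand $5$ encircles the second band. If $p+q$ is odd then the permutation of our braid is $(1\,4\,5\,2\,3)$ or $(1\,3\,5\,2\,4)$, so $J(p,q)$ is a knot.

\begin{theorem}\label{main}
Fix an odd integer $N$.
\begin{enumerate}
\item The knots $J(p,N-p)$, for $p\in\Z$, all have the same HOMFLY polynomial.
\item There is a constant $C$ such that $g(J(p,N-p))\geq |p|/2-C$ for all $p$.
\end{enumerate}
In particular, infinitely many knots of braid index at most $5$ have the same HOMFLY polynomial.
\end{theorem}

\begin{corollary}\label{cor}
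There are infinitely many prime knots of braid index at most $5$ with the same HOMFLY polynomial. For every $b\geq5$ there are infinitely many knots of braid index exactly $b$ with the same HOMFLY polynomial.
\end{corollary}

\subsection{Twisting parallel strands}

For closed $5$-braids it is enough to control the Jones polynomial and the Conway polynomial, and we can do so in a larger family. For $\gamma$ in the subgroup $\langle\sigma_3,\sigma_4\rangle$ of $B_5$, let
\[ w(\gamma)=\tau\gamma\tau\kappa\beta, \]
and let $L_\gamma(p,q)$ be the closure of $\sigma_1^p\sigma_3^q\,w(\gamma)$. Thus $J(p,q)=L_{\sigma_4}(p,q)$.

\begin{theorem}\label{twist}
For each $\gamma\in\langle\sigma_3,\sigma_4\rangle$,
\begin{enumerate}
\item the Jones polynomial of $L_\gamma(p,q)$ depends only on $p+q$, and
\item the Conway polynomial of $L_\gamma(p,q)$ depends only on $p+q$.
\end{enumerate}
\end{theorem}

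Part (1) uses Kanenobu's cancellation between two twist regions, the technique also used by Watson \cite{Wat} and Lobb \cite{Lobb} for knot homologies. When cutting either region undoes the other, a twist at either one fixes part of the invariant and multiplies the rest by the same monomial. As our strands are parallel, the cut is an unoriented smoothing, so this argument says nothing about the Conway polynomial. Part (2) is the new point. It comes from a cancellation in the Burau representation, for which $\tau$ and $\beta$ were chosen.

\begin{remark}
Cancellations in the Burau representation also underlie Bigelow's kernel elements \cite{Big} and Ren's counterexample to the wrapping number conjecture \cite{Ren}, although we do not use those examples. Our cancellation fails when the fifth strand is given its own variable. This failure is what lets us prove that the genus grows.
\end{remark}

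\section{Proofs}
We deduce the consequences first and do the computations afterwards. The genus bound comes last.

\begin{proof}[Proof of Corollary \ref{cor} assuming Theorem \ref{main}]
The genus is additive under connected sum, and so is the braid index minus one \cite{BM}. Hence each $J(p,1-p)$ has at most four prime summands, each of braid index at most $5$, and the genera of these summands are unbounded as $p$ varies. The polynomial of each summand divides the common polynomial of the $J(p,1-p)$ in the unique factorization domain $\Z[v^{\pm1},z]$. There are finitely many divisors up to units $\pm v^j$, and the identity $P(v,v^{-1}-v)=1$ fixes the unit. So infinitely many of the summands share a polynomial.

For the second statement, take a sequence of the $J(p,1-p)$ with the same braid index $b_0\leq5$ and with genus tending to infinity. Form the connected sum of each with $b-b_0$ copies of a trefoil.
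\end{proof}

Interpolation arguments like the next one go back to Jones \cite{Jon} and Murakami \cite{Mur}. We claim no novelty for it, and include the proof because it is short.

\begin{proposition}\label{interp}
The HOMFLY polynomial of the closure of a $5$-braid is determined by the exponent sum $e$ of the braid together with the Jones and Conway polynomials of the closure.
\end{proposition}

\begin{proof}
For the closure of an $n$-braid, the exponents of $v$ in $P$ lie between $e-n+1$ and $e+n-1$ \cite{FW,Mor1}, and the skein relation shows that they are congruent to $e-n+1$ modulo $2$. So for $n=5$ the expression $v^{4-e}P$ is a polynomial of degree at most $4$ in $v^2$.

Put $z=y-y^{-1}$. At $v=y^{-1}$ and at $v=-y$ we have $v^{-1}-v=z$, so $P=1$. At $v=1$ we get the Conway polynomial, and at $v=y^2$ the Jones polynomial. Replacing $y$ by $-y^{-1}$ leaves $z$ unchanged, so the Jones polynomial also gives the value at $v=y^{-2}$. We therefore know $v^{4-e}P$ at the five distinct points $v^2=1,\,y^{\pm2},\,y^{\pm4}$ of $\Q(y)$.
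\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1) assuming Theorem \ref{twist}]
The exponent sum of $\sigma_1^p\sigma_3^q\,w(\gamma)$ depends only on $\gamma$ and $p+q$. Now apply Proposition \ref{interp}.
\end{proof}

We shall use the following relations in $B_5$:
\begin{equation}\label{rels}
\tau\sigma_3=\sigma_3\tau,\qquad \kappa\sigma_1=\sigma_3\kappa,\qquad \beta\sigma_1=\sigma_1\beta .
\end{equation}
The first holds because $\sigma_3$ commutes with $\lambda$ and with $\sigma_1$. The second, and likewise $\kappa\sigma_3=\sigma_1\kappa$, slide a crossing along a band. The third holds because $\sigma_1$ commutes with $\alpha$ and with $\kappa^2$.

\begin{proof}[Proof of Theorem \ref{twist}(1)]
We work in the Temperley--Lieb algebra $TL_5$ over $\Q(A)$. It has generators $U_1,\dots,U_4$ and loop value $\delta=-A^2-A^{-2}$, and $\sigma_i$ maps to $A+A^{-1}U_i$. Let $\tr$ be the trace given by the Kauffman bracket of the closure. We must show that $\tr(\sigma_1^p\sigma_3^q\,w(\gamma))$ depends only on $p+q$.

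The identity $\sigma_i\sigma_jU_i=U_jU_i$ for $|i-j|=1$ gives
\[ \alpha U_3=U_3,\qquad \kappa U_1=U_3U_2U_1,\qquad \kappa U_3=U_1U_2U_3 . \]
Hence $\kappa^2U_1=U_1$ and $\kappa^2U_3=U_3$. As $\alpha$ commutes with $U_1$, it follows that
\begin{equation}\label{absorb}
\beta U_1=U_1,\qquad \beta U_3=U_3 .
\end{equation}

For $X,X'$ in the subalgebra $TL_4$ generated by $U_1,U_2,U_3$ we have $\tr(XU_4X')=\delta^{-1}\tr(XX')$. Since $\gamma$ is a linear combination of $1$, $U_3$, $U_4$, $U_3U_4$ and $U_4U_3$, there is an element $\gamma'$ in the span of $1$ and $U_3$ such that $\tr(X\gamma X')=\tr(X\gamma'X')$ for all $X,X'\in TL_4$. Put $Y=\tau\gamma'\tau\kappa$. By \eqref{absorb} and the trace property,
\[ \tr(X\,w(\gamma))=\tr(XY)\qquad\text{for } X=U_1,\ U_3,\ U_1U_3 . \]
By \eqref{rels} we have $YU_1=U_3Y$. Therefore
\[ \tr(U_1Y)=\tr(U_3Y),\qquad \tr(U_1U_3Y)=\tr(U_3^2Y)=\delta\tr(U_3Y). \]

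Finally, $\sigma_i^p=A^p(1+h_pU_i)$, where $1+\delta h_p=(-A^{-4})^p$. So $h_p+h_q+\delta h_ph_q=h_{p+q}$, and
\[ \tr(\sigma_1^p\sigma_3^q\,w(\gamma))=A^{p+q}\bigl(\tr w(\gamma)+h_{p+q}\tr(U_3Y)\bigr). \qedhere \]
\end{proof}

For the remaining statements we need the coloured Burau representation. Let $\F=\Q(t,u)$, and consider vectors $x\in\F^5$ whose entries carry weights $t_i\in\{t,u\}$. The generator $\sigma_i$ acts on the right by
\begin{equation}\label{action}
(x_i,x_{i+1})\mapsto\bigl((1-t_i)x_i+t_ix_{i+1},\ x_i\bigr),\qquad (t_i,t_{i+1})\mapsto(t_{i+1},t_i).
\end{equation}
In terms of the affine maps $g_i(\xi)=x_i+t_i(\xi-x_i)$, this is Artin's action $(g_i,g_{i+1})\mapsto(g_ig_{i+1}g_i^{-1},g_i)$. So it is an action of $B_5$, and it preserves the composite $g_1\cdots g_5$.

We always start with the weights $(t,t,t,t,u)$. In the \emph{one-variable case} we set $u=t$ and $\F=\Q(t)$. In the \emph{two-variable case} we use only braids whose permutation fixes $5$. In both cases a braid $b$ acts linearly and fixes the constant vectors. We write $B(b)$ for the induced map on $E=\F^5/\langle(1,1,1,1,1)\rangle$. In the coordinates $(1-t_i)x_i$, formula \eqref{action} is the usual Fox Jacobian of Artin's action, so the following standard facts apply.

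\begin{itemize}
\item[(A1)] In the one-variable case, the Conway polynomial of the closure of $b$, evaluated at $z=t^{1/2}-t^{-1/2}$, is $\det(I-B(b))$ times a non-zero element of $\Q(t^{1/2})$ that depends only on the exponent sum of $b$ \cite[Section 7]{Jon}.
\item[(A2)] In the two-variable case, if the closure of $b$ has two components and has Alexander polynomial $\Delta(t,u)$, then $\det(I-B(b))=\pm t^iu^j(1-t^4u)\Delta(t,u)$ for some $i,j$ \cite{Mor2}.
\end{itemize}

Suppose that two adjacent strands of weight $t$ run through a braid as a band, that is, as the $2$-cable of a single strand. Call $(x_i+tx_{i+1})/(1+t)$ the \emph{mean} of the band and $x_{i+1}-x_i$ its \emph{difference}. The mean is the fixed point of $g_ig_{i+1}$. When the band crosses a strand with affine map $h$, either $h$ is conjugated by $(g_ig_{i+1})^{\pm1}$, or both entries of the band are moved by $h^{\pm1}$. This has two consequences:
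\begin{itemize}
\item the difference is multiplied by a monomial;
\item the mean and the other entries transform as if the band were one strand of weight $t^2$.
\end{itemize}

Write
\[ m(x)=(S,T,R)=\Bigl(\frac{x_1+tx_2}{1+t},\ \frac{x_3+tx_4}{1+t},\ x_5\Bigr). \]
Then $\kappa$ and $\alpha$, and hence $\beta$, act on these triples, by
\begin{align}
(S,T,R)\,\kappa&=\bigl((1-t^2)S+t^2T,\ S,\ R\bigr),\label{kappa}\\
(S,T,R)\,\alpha&=\bigl(S,\ T+(1-u)t^2(R-T),\ T+t^2(R-T)\bigr).\label{alpha}
\end{align}
In particular $\kappa^2$ fixes a triple if and only if $S=T$. We also have
\begin{equation}\label{lambda}
(a',a,0,0,R)\,\lambda=\bigl(a',\ (1-t+t^3)a,\ (1-t)a,\ (1-t)a,\ R\bigr).
\end{equation}
The quantity $S+t^2T$ is preserved by $\sigma_1$, $\sigma_2$ and $\sigma_3$. The quantity
\[ \omega(x)=g_1\cdots g_5(0)=(1-t^2)(S+t^2T)+t^4(1-u)R \]
is preserved by every braid that we consider, and is non-zero on $(1,1,1,1,1)$.

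\begin{definition}
A vector $x$ is \emph{admissible} for $\gamma$ if $x_3=x_4$ and the vector $y=x\,w(\gamma)$ satisfies $y_1=y_2$ and $m(y)=m(x)$.
\end{definition}

\begin{proposition}\label{expand}
In either case there are $c_{ij}\in(1+t)^{-2}\Z[t^{\pm1},u^{\pm1}]$, independent of $p$ and $q$, such that
\[ \det\bigl(I-B(\sigma_1^p\sigma_3^q\,w(\gamma))\bigr)=c_{00}+c_{10}(-t)^p+c_{01}(-t)^q+c_{11}(-t)^{p+q}. \]
Moreover, $c_{10}=0$ if and only if there is a non-constant admissible vector.
\end{proposition}

\begin{proof}
Put $e_1=(t,-1,0,0,0)$ and $e_3=(0,0,t,-1,0)$, and let $F\subset E$ be the plane $x_1=x_2$, $x_3=x_4$. Then $E=\langle e_1\rangle\oplus\langle e_3\rangle\oplus F$. For $i=1,3$, the generator $\sigma_i$ multiplies $e_i$ by $-t$ and fixes the other two summands pointwise.

Use a basis adapted to this splitting, with matrices acting on row vectors. The matrix of $B(\sigma_1^p\sigma_3^q\,w(\gamma))$ is that of $B=B(w(\gamma))$ with its first row multiplied by $(-t)^p$ and its second by $(-t)^q$. Linearity of the determinant in these rows gives the expansion. Solving for the $c_{ij}$ from the four values $p,q\in\{0,1\}$ gives the statement about denominators.

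Let $\Pi$ be the projection onto $F$. The coefficient $c_{10}$ is the minor of $\Pi-B$ obtained by deleting the row and column of $e_3$. It vanishes if and only if some non-zero $x\in\langle e_1\rangle\oplus F$ has $xB-x\Pi\in\langle e_3\rangle$.

Now $x$ lies in $\langle e_1\rangle\oplus F$ exactly when $x_3=x_4$, and $\Pi$ replaces both entries of each band by their mean. So the condition on $y=x\,w(\gamma)$ is that $y_1=y_2$ and that $m(y)-m(x)$ is a multiple of $(1,1,1)$. This multiple must be zero, because $\omega(y)=\omega(x)$.
\end{proof}

The next proposition is the cancellation on which everything rests.

\begin{proposition}\label{cancel}
In the one-variable case $c_{10}=0$ for every $\gamma\in\langle\sigma_3,\sigma_4\rangle$. In the two-variable case with $\gamma=\sigma_4^2$ we have $c_{10}\neq0$.
\end{proposition}

\begin{proof}
Strands $3,4$ run through $\lambda$ as a band. So, after adding a constant vector, any $x$ with $x_3=x_4$ can be written as
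\[ x=(a_1,a_0,0,0,R)\,\lambda . \]
Define $a_{j+2}=(1-t)a_{j+1}+ta_j$. As $\tau^j=\lambda^{-1}\sigma_1^j\lambda$, we have $x\tau^j=(a_{j+1},a_j,0,0,R)\lambda$. Write $m(x\tau^j)=(S_j,T_j,R)$. The third and fourth entries of $x\tau^j$ both equal $T_j$. By \eqref{lambda} and the invariance of $S+t^2T$,
\begin{equation}\label{ST}
T_j=(1-t)a_j,\qquad S_j+t^2T_j=\frac{a_1+ta_0}{1+t}.
\end{equation}
The recurrence for the $a_j$ gives
\begin{equation}\label{key}
T_2-T_0=(1-t)(T_1-T_0).
\end{equation}

Consider the three conditions
\begin{itemize}
\item[(i)] $R=T_1$,
\item[(ii)] $S_0-T_0=(1-t)\,t^2\,(T_1-T_0)$,
\item[(iii)] $S_0-T_0=(1-u)\,t^2\,(T_1-T_0)$.
\end{itemize}
They have the following meanings.

Condition (i) says that the last three entries of $x\tau$ are equal. In that case $\gamma$ fixes $x\tau$, and so $x\,w(\gamma)=x\tau^2\kappa\beta$.

By \eqref{kappa}, the triple $m(x\tau^2\kappa)$ has second entry $S_2$ and third entry $R$. It has the same value of $S+t^2T$ as $m(x)$. Hence it equals $m(x)$ if and only if $S_2=T_0$. By \eqref{ST} we have $S_2=S_0-t^2(T_2-T_0)$. So, by \eqref{key},
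\begin{equation}\label{two}
m(x\tau^2\kappa)=m(x)\iff S_2=T_0\iff\text{(ii)}.
\end{equation}

Given (i), formula \eqref{alpha} shows that (iii) holds if and only if the first two entries of $m(x)\alpha$ agree. This is equivalent to $\kappa^2$ fixing $m(x)\alpha$, and hence to $\beta$ fixing $m(x)$.

Suppose that all three conditions hold, and let $y=x\,w(\gamma)=x\tau^2\kappa\beta$. Then $m(y)=m(x)\beta=m(x)$. Also $y_1=y_2$, since $\tau^2\kappa\beta$ carries strands $3,4$ as a band to positions $1,2$. So $x$ is admissible.

\emph{The one-variable case.} When $u=t$, conditions (ii) and (iii) are the same homogeneous linear equation in $(a_0,a_1)$. It has a non-zero solution, for instance
\[ a_0=1-t^2+t^3+t^4-t^5,\qquad a_1=a_0-t-t^4 . \]
Defining $R$ by (i) gives an admissible vector $x$. It is not constant, because $x\lambda^{-1}$ is not. So $c_{10}=0$ by Proposition \ref{expand}.

\emph{The two-variable case.} Let $\gamma=\sigma_4^2$ and let $x$ be admissible, normalized as above. By \eqref{action}, the fourth entry of $x\tau\sigma_4^2$ minus its third entry is $(1-u)t(R-T_1)$. These two strands run as a band through $\tau\kappa\beta$ to positions $1,2$, where their difference is zero. So (i) holds.

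The equation $m(y)=m(x)$ now reads
\[ m(x\tau^2\kappa)\,\alpha\,\kappa^2=m(x)\,\alpha . \]
Since $\kappa^2$ does not change the third entry, \eqref{alpha} gives
\[ (1-t^2)S_2+t^2R=(1-t^2)T_0+t^2R. \]
Thus $S_2=T_0$, and by \eqref{two} condition (ii) holds and $m(x\tau^2\kappa)=m(x)$. Then $\kappa^2$ fixes $m(x)\alpha$, so (iii) holds too.

As $u\neq t$, conditions (ii) and (iii) force $T_1=T_0=S_0$. By \eqref{ST} we get $a_1=a_0$ and $(1+t^2)(1-t)a_0=a_0$. Therefore $a_0=a_1=R=0$. So every admissible vector is constant, and $c_{10}\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{twist}(2)]
Fix $N=p+q$, which fixes the exponent sum. By (A1) and Propositions \ref{expand} and \ref{cancel}, there are $f,h\in\Q(t^{1/2})$, independent of $p$, such that the Conway polynomial of $L_\gamma(p,N-p)$ at $z=t^{1/2}-t^{-1/2}$ is
\[ f+h\cdot(-t)^{-p}. \]
The automorphism $\iota$ of $\Q(t^{1/2})$ sending $t^{1/2}$ to $-t^{-1/2}$ fixes $z$. Hence
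\[ f+h\cdot(-t)^{-p}=\iota(f)+\iota(h)\cdot(-t)^{p}\qquad\text{for all }p\in\Z . \]
The sequences $1$, $(-t)^p$ and $(-t)^{-p}$ are linearly independent over $\Q(t^{1/2})$, so $h=0$.
\end{proof}

It remains to bound the genus. For an oriented link $L$, let $\chi(L)$ be the largest Euler characteristic of an oriented spanning surface without closed components. For a non-zero Laurent polynomial in $t$ and $u$, its \emph{breadth} is the difference between the largest and smallest total degrees of its monomials. Breadth is additive under products. We use two theorems.

\begin{itemize}
\item[(G1)] (McMullen \cite{McM}) For a two-component link with $\Delta(t,u)\neq0$, the breadth of $\Delta(t,u)$ is at most the Thurston norm of the class taking the value $1$ on both oriented meridians.
\item[(G2)] (Scharlemann--Thompson \cite[Theorem 1.4]{ST}) For an oriented skein triple, two of the numbers $\chi(L_+)$, $\chi(L_-)$, $\chi(L_0)-1$ are equal and are no larger than the third.
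\end{itemize}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Put $q=N-p$. Changing and smoothing one crossing of $\gamma=\sigma_4^2$ gives the skein triple
\[ L_+=L_{\sigma_4^2}(p,q),\qquad L_-=L_{1}(p,q),\qquad L_0=J(p,q). \]
By \eqref{rels} we have $w(1)\sigma_1=\sigma_3w(1)$. So $\sigma_1^p\sigma_3^q\,w(1)$ is conjugate to $\sigma_1^{p-1}\sigma_3^{q+1}w(1)$, and $\chi(L_-)$ does not depend on $p$.

Since $N$ is odd, $L_+$ has two components, one of which is the closure of the fifth strand. Their linking number is $1$, because the contributions of $\alpha$ and $\alpha^{-1}$ cancel. Let $\Delta_p(t,u)$ be the Alexander polynomial of $L_+$. By (A2) and Proposition \ref{expand},
\begin{equation}\label{blocks}
\pm t^iu^j(1+t)^2(1-t^4u)\,\Delta_p(t,u)=d_0+d_1(-t)^p+d_2(-t)^{-p}.
\end{equation}
Here $d_0,d_1,d_2$ are Laurent polynomials in $t$ and $u$ that do not depend on $p$, and $d_1=(1+t)^2c_{10}$.

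Proposition \ref{cancel} says that $d_1\neq0$ but $d_1(t,t)=0$. On the other hand, $\Delta_p(1,1)$ is the linking number up to sign \cite{Tor}, so $\Delta_p(t,t)\neq0$. Hence at least one of $d_0$ and $d_2$ is non-zero.

For large $|p|$ the three terms on the right of \eqref{blocks} occupy disjoint ranges of total degree, and at least two of them are non-zero. So the breadth of $\Delta_p$ is at least $|p|-C'$, for some $C'$ independent of $p$.

Because the linking number is non-zero, every spanning surface of $L_+$ without closed components is connected, and has non-positive Euler characteristic. So (G1) gives
\[ -\chi(L_+)\geq|p|-C' . \]
In particular $\chi(L_+)<\chi(L_-)$ for large $|p|$. Then (G2) forces $\chi(L_0)-1=\chi(L_+)$, that is,
\[ 2g(J(p,q))=-\chi(L_+)\geq|p|-C' . \]
Increasing the constant takes care of the finitely many remaining values of $p$.
\end{proof}

\section{Extension of results}

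The cancellation does not depend on how many full twists the two bands make inside $\beta$, nor on what is inserted between the two copies of $\tau$. This gives families on any number of strands.

\begin{theorem}
Let $n\geq5$, let $\ell\in\Z$, and let $\gamma\in\langle\sigma_3,\dots,\sigma_{n-1}\rangle\subset B_n$. Then the HOMFLY polynomial of the closure of
\[ \sigma_1^p\,\sigma_3^q\,\tau\,\gamma\,\tau\,\kappa\,\alpha\,\kappa^{2\ell}\,\alpha^{-1} \]
depends on $p$ and $q$ only through $p+q$.
\end{theorem}

\begin{proof}
Suppose first that $n=5$. The proof of Theorem \ref{twist} used only three properties of $\beta$:
\begin{itemize}
\item it satisfies \eqref{absorb};
\item it carries both bands back to their own positions;
\item it fixes $m(x)$ when $m(x)\alpha$ has equal first and second entries.
\end{itemize}
All three hold for $\alpha\kappa^{2\ell}\alpha^{-1}$, so the result follows from Proposition \ref{interp}.

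For $n>5$, the generator $\sigma_{n-1}$ occurs only in $\gamma$. In the Hecke algebra, $\gamma$ is a linear combination of words in $\sigma_3,\dots,\sigma_{n-1}$ in which $\sigma_{n-1}$ occurs at most once \cite[Section 4]{Jon}. In each term we either destabilize or remove a split unknot. This expresses the polynomial as a linear combination, with coefficients independent of $p$ and $q$, of polynomials of closed braids of the same form on $n-1$ strands. The result follows by induction.
\end{proof}

We have proved that infinitely many different knots arise only when $n=5$, $\ell=1$ and $\gamma=\sigma_4$. Some hypothesis is needed, since for $\gamma=1$ the braids with a given value of $p+q$ are all conjugate.

We also leave open whether infinitely many closed $4$-braids can have the same HOMFLY polynomial. This is now the only number of strands for which the question is undecided.

\begin{thebibliography}{99999}

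\bibitem{Big} S.~Bigelow, The Burau representation is not faithful for $n=5$, \emph{Geom. Topol.} 3 (1999), 397--404.

\bibitem{Bir} J.~Birman, On the Jones polynomial of closed $3$-braids, \emph{Invent. Math.} 81 (1985), 287--294.

\bibitem{BM} J.~Birman and W.~Menasco, Studying links via closed braids IV: composite links and split links, \emph{Invent. Math.} 102 (1990), 115--139; erratum, 160 (2005), 447--452.

\bibitem{FW} J.~Franks and R.~Williams, Braids and the Jones polynomial, \emph{Trans. Amer. Math. Soc.} 303 (1987), 97--108.

\bibitem{Ito1} T.~Ito, A quantitative Birman--Menasco finiteness theorem and its application to crossing number, \emph{J. Topol.} 15 (2022), 1794--1806.

\bibitem{Ito2} T.~Ito, Knots whose braided satellite have the same HOMFLY polynomial up to given $z$-degrees, arXiv:2410.12344.

\bibitem{Jon} V.~Jones, Hecke algebra representations of braid groups and link polynomials, \emph{Ann. of Math.} 126 (1987), 335--388.

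\bibitem{Kan} T.~Kanenobu, Infinitely many knots with the same polynomial invariant, \emph{Proc. Amer. Math. Soc.} 97 (1986), 158--162.

\bibitem{Lobb} A.~Lobb, The Kanenobu knots and Khovanov-Rozansky homology, \emph{Proc. Amer. Math. Soc.} 142 (2014), 1447--1455.

\bibitem{Mat} Y.~Matsushima, On infinite knot families with the same HOMFLYPT polynomial, arXiv:2610.16017.

\bibitem{McM} C.~McMullen, The Alexander polynomial of a $3$-manifold and the Thurston norm on cohomology, \emph{Ann. Sci. \'Ecole Norm. Sup.} 35 (2002), 153--171.

\bibitem{Mor1} H.~Morton, Seifert circles and knot polynomials, \emph{Math. Proc. Cambridge Philos. Soc.} 99 (1986), 107--109.

\bibitem{Mor2} H.~Morton, The multivariable Alexander polynomial for a closed braid, \emph{Contemp. Math.} 233 (1999), 167--172.

\bibitem{Mur} H.~Murakami, A formula for the two-variable link polynomial, \emph{Topology} 26 (1987), 409--412.

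\bibitem{Ren} Q.~Ren, A counterexample to the wrapping number conjecture, arXiv:2609.11084.

\bibitem{ST} M.~Scharlemann and A.~Thompson, Link genus and the Conway moves, \emph{Comment. Math. Helv.} 64 (1989), 527--535.

\bibitem{Sto} A.~Stoimenow, The skein polynomial of closed $3$-braids, \emph{J. Reine Angew. Math.} 564 (2003), 167--180.

\bibitem{Tor} G.~Torres, On the Alexander polynomial, \emph{Ann. of Math.} 57 (1953), 57--89.

\bibitem{Wat} L.~Watson, Knots with identical Khovanov homology, \emph{Algebr. Geom. Topol.} 7 (2007), 1389--1407.

\end{thebibliography}
\end{document}
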